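\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,proof}

\newcommand\defn[1]{{\bf #1}}
\newcommand\tseq[2]{#1 \longrightarrow #2}
\newcommand\mul{\mathbin{\bullet}}
\newcommand\eps{\varepsilon}
\newcommand\Camb{\mathsf{C}}
\newcommand\TamB[1]{\mathsf{Y}^B_{#1}}
\newcommand\Int{\operatorname{int}}

\begin{document}

\title{Counting Cambrian intervals with a two-sided sequent calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the intervals of the Tamari lattice of type $B$.
The tool is an extension of Zeilberger's sequent calculus for the Tamari order to sequents with several conclusions.
It satisfies a coherence theorem, and an interval in any Cambrian lattice of type $A$ or $B$ can be described by derivable sequents together with two shuffles.
We give two applications.
1.~An explicit generating function for the number of intervals in the type $B$ Tamari lattice of rank $n$. This number is asymptotic to $C\,(192-128\sqrt2)^n n^{-3/2}$ and satisfies no linear recurrence with polynomial coefficients, so the Tutte--Chapoton formula has no analogue in type $B$.
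2.~The largest growth rate of the number of intervals over all Cambrian lattices of type $A$ or $B$. It equals $16(3+2\sqrt3)/9$, and is attained by the bipartite Coxeter elements and by almost all others.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Triangulations, slopes and Cambrian lattices}

Draw a convex polygon and pick two triangulations $S$ and $T$ of it.
\emph{Can $S$ be turned into $T$ by flips that always replace a diagonal with one of larger slope?}
When it can, we write $S\le T$.

To be precise, let the vertices be $v_0,\dots,v_{N+1}$ in order of strictly increasing abscissa, with $v_0$ and $v_{N+1}$ on the horizontal axis.
The \emph{signature} $\eps\in\{-1,+1\}^N$ records which of the other vertices lie below the axis and which above.
Reading \cite{Reading} showed that $\le$ is a lattice $\Camb(\eps)$, and that these are exactly the \emph{Cambrian lattices} of type $A_{N-1}$.
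If $N=2n$ and the polygon is centrally symmetric, then the symmetric triangulations form a sublattice $\Camb^B(\eps)$, and these are exactly the Cambrian lattices of type $B_n$.
The signature encodes the choice of a Coxeter element, with alternating signs for the bipartite ones.

An \emph{interval} of a poset $P$ is a pair $S\le T$, and we write $\Int P$ for the number of intervals.
A constant signature gives the Tamari lattice, for which Chapoton \cite{Chapoton} proved that
\begin{equation}\label{eqn:chapoton}
\Int\Camb(\eps)=\frac{2(4N+1)!}{(N+1)!\,(3N+2)!},
\end{equation}
a number first met by Tutte in counting planar triangulations.
It grows like $(256/27)^N N^{-5/2}$.
The formula has since been explained bijectively and extended to many relatives of the Tamari lattice (see Section~\ref{sec:notes}).

The relative that Coxeter theory suggests first has been missing from this list.
The \emph{type $B$ Tamari lattice} $\TamB n$ of Reading and Thomas \cite{Reading,Thomas} is, up to duality, $\Camb^B(\eps)$ for the signature consisting of $n$ minus signs followed by $n$ plus signs.
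It has $\binom{2n}{n}$ elements.
For example, $\TamB2$ is a hexagon whose two maximal chains have three and five elements, and it has $18$ intervals.
To our knowledge, no formula for $\Int\TamB n$ has been found in the twenty years since these lattices were introduced, and the growth rate was not known either.
The same is true of the bipartite Cambrian lattices.

\subsection{Sequents with several conclusions}

Zeilberger \cite{Z} captured the Tamari order by a sequent calculus whose left rule may only be applied at the leftmost end of the context.
Each valid entailment has exactly one focused derivation, so intervals can be counted by counting derivations.
We follow the same plan, but allow a list of formulas on both sides:
$$
\infer[\mul L]{\tseq{A\mul B,\Gamma}{\Delta}}{\tseq{A,B,\Gamma}{\Delta}}
\qquad
\infer[\mul R]{\tseq{\Gamma}{\Delta,A\mul B}}{\tseq{\Gamma}{\Delta,A,B}}
\qquad
\infer[mix]{\tseq{\Gamma,\Gamma'}{\Delta,\Delta'}}{\tseq{\Gamma}{\Delta} & \tseq{\Gamma'}{\Delta'}}
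$$
The axioms are $\tseq pp$ and the empty sequent.

Lists are needed because a triangulation consists of a strip of triangles running from left to right, with one list of binary trees hanging below it and another above.
If $S\le T$, then the lower lists of $S$ and $T$ form a derivable sequent, and so do the upper lists.
What remains is to count the ways of shuffling them.

\subsection{What the derivations count}

Let $L(x)$ be the generating function of derivable sequents $\tseq\Gamma A$ with one conclusion, where $z$ marks atoms and $x$ marks the length of $\Gamma$.
This is an explicit algebraic series (Proposition~\ref{prop:explicit}).
Put $I_n=\Int\TamB n$ and $I_0=1$.

\begin{clm}
The intervals of the type $B$ Tamari lattices are counted by
$$
\sum_{n\ge0}I_nz^n=\frac{1}{\sqrt{1-2L(2)}}\,
\exp\Bigl(-\tfrac12\,[s^0]\log\bigl(1-L(1+s)-L(1+s^{-1})\bigr)\Bigr).
$$
The sequence $I_n=1,3,18,132,1069,\dots$ is asymptotic to $C\mu^nn^{-3/2}$, where $C>0$ and $\mu=192-128\sqrt2\approx10.98$.
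It satisfies no linear recurrence with polynomial coefficients.
\end{clm}

\noindent
In particular, neither a product formula like \eqref{eqn:chapoton} nor a finite sum of such products can hold in type $B$.
The same calculus also tells us how many intervals a Cambrian lattice can have.

\begin{clm}
Let $\nu=16(3+2\sqrt3)/9\approx11.49$.
Every Cambrian lattice of type $A_n$ or $B_n$ has $O(\nu^n)$ intervals.
The bipartite ones have $\nu^{n-o(n)}$ intervals, and so do those of almost all Coxeter elements.
\end{clm}

\subsection{Plan of the paper}

Section~\ref{sec:calculus} proves the coherence theorem and translates Cambrian intervals into sequents.
Section~\ref{sec:typeB} establishes the first claim, and Section~\ref{sec:extremal} the second.

\section{A sequent calculus for Cambrian intervals}
\label{sec:calculus}

\subsection{Definitions and terminology}

A \defn{formula} is either the atom $p$ or a product $A\mul B$.
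A \defn{context} $\Gamma$ is a list of formulas, and $|\Gamma|$ is its length.
It is \defn{irreducible} if it begins with the atom, and \defn{reducible} if it begins with a product.

If $\Gamma$ has $n$ atoms, we number the positions before, between and after them $0,\dots,n$.
A \defn{bracket} of $\Gamma$ is a pair $(i,k)$ such that the atoms between positions $i$ and $k$ form a non-atomic subformula.
A \defn{break} is a position that is not strictly inside any bracket.

\begin{defi}
A sequent $\tseq\Gamma\Delta$ is \defn{valid} if both sides have the same number of atoms, and there are no $i<j<k<l$ such that $(i,k)$ is a bracket of $\Delta$ and $(j,l)$ is a bracket of $\Gamma$.
\end{defi}

\noindent
Taking the mirror image of both contexts and exchanging them preserves validity.
We call this operation \defn{duality}.

\begin{defi}
A derivation is \defn{focused} if each sequent $\tseq\Gamma\Delta$ in it is an axiom or is obtained as follows:
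\begin{itemize}
\item by $\mul L$, if $\Gamma$ is reducible;
\item by $\mul R$, if $\Gamma$ is irreducible and $\Delta$ is a single product;
\item by $mix$, with a single conclusion in the first premise, if $\Gamma$ is irreducible and $|\Delta|\ge2$.
\end{itemize}
\end{defi}

\subsection{The coherence theorem}

\begin{thm}[Coherence]\label{thm:coherence}
Every derivable sequent is valid, and every valid sequent has exactly one focused derivation.
\end{thm}
\begin{proof}
A bracket starting at the first position cannot play the role of $(j,l)$, and one ending at the last position cannot play the role of $(i,k)$.
So for both $\mul L$ and $\mul R$, the premise is valid exactly when the conclusion is.
The same holds for $mix$, provided each premise has equally many atoms on its two sides, because brackets from different halves do not overlap.
This gives the first statement.

For the second we use induction on the number of atoms plus the number of brackets.
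The empty sequent is an axiom, and so is a valid sequent with $\Delta=p$.
In the first two cases of the definition, the premise is determined, valid and smaller.
In the third case let $\Delta=A,\Delta'$, where $A$ has $k$ atoms.
The premises are determined by cutting $\Gamma$ at position $k$, so we need only check that $k$ is a break of $\Gamma$.
Suppose that $\Gamma$ has a bracket $(j,l)$ with $j<k<l$.
Then $j>0$ because $\Gamma$ is irreducible.
Hence $k\ge2$ and $(0,k)$ is a bracket of $\Delta$, which contradicts validity.
\end{proof}

\subsection{Counting derivations}

Give the sequent $\tseq\Gamma\Delta$ with $n$ atoms the weight $z^nx^{|\Gamma|}y^{|\Delta|}$, and let $H(x,y)$ be the total weight of the valid sequents.
Let $L(x)=[y^1]H$, and let $R(x)$ be the part of $L(x)$ coming from irreducible $\Gamma$.
We suppress $z$ from the notation.
By duality, we also have $[x^1]H=L(y)$.

\begin{prop}\label{prop:equations}
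These series satisfy
\begin{gather}
R(x)=zx+R(x)L(x),\qquad L(x)=x\,\frac{R(x)-R(1)}{x-1},\label{eqn:RL}\\
\bigl(x-1-xyR(x)\bigr)H(x,y)=x-1-xL(y).\label{eqn:H}
\end{gather}
\end{prop}
\begin{proof}
We count focused derivations.
A derivation with irreducible $\Gamma$ and one conclusion is either the axiom $\tseq pp$ or ends with $mix$ followed by $\mul R$.
This gives the first equation.

Every non-empty derivation is obtained from one with an irreducible context, of length $k$ say, by between $0$ and $k-1$ uses of $\mul L$.
This replaces $x^k$ by $x(x^k-1)/(x-1)$, and gives the second equation.

The sequents with irreducible $\Gamma$ have total weight $yR(x)H(x,y)$, so in the same way
$$H(x,y)=1+xy\,\frac{R(x)H(x,y)-R(1)H(1,y)}{x-1}.$$
The coefficient of $x^1$ gives $L(y)=yR(1)H(1,y)$, and \eqref{eqn:H} follows.
\end{proof}

\noindent
Define series $\zeta$, $\kappa$ and $\gamma$, all without constant term in $z$, by
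$$
z=\zeta(1-\zeta)^3,\qquad \kappa=\zeta(1-\zeta),\qquad \gamma(1-\gamma)=x\kappa .
$$

\begin{prop}\label{prop:explicit}
We have
$$
R(x)=\frac{(1-\zeta)\,\gamma\,(1-\zeta-\gamma)}{1-\gamma},
\qquad
1-L(x)=\frac{(1-\zeta)(1-\gamma)^2}{1-\zeta-\gamma}.
$$
\end{prop}
\begin{proof}
The equations \eqref{eqn:RL} have a unique solution in $z\mathbb Q[x][[z]]$, so it suffices to check them for the proposed series.
First, $R(1-L)=(1-\zeta)^2x\kappa=zx$.
Next, $\gamma=\zeta$ when $x=1$, so $R(1)=\zeta(1-2\zeta)$.
Expanding gives
$$
(x-1)\kappa=(\gamma-\zeta)(1-\zeta-\gamma),
\qquad
R(x)-R(1)=\frac{(\gamma-\zeta)(1-2\zeta-(1-\zeta)\gamma)}{1-\gamma}.
$$
Both sides of the second equation are therefore equal to $\gamma(1-2\zeta-(1-\zeta)\gamma)/(1-\zeta-\gamma)$.
\end{proof}

\subsection{From triangulations to sequents}

For chords $e$ and $g$, write $e<g$ if $e$ has the smaller slope.
We always travel along a chord from left to right, so $g$ crosses $e$ upwards when $e<g$ and downwards when $g<e$.
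The following criterion is known, and we include a proof for convenience.

\begin{prop}\label{prop:crossing}
$S\le T$ if and only if $e<g$ for every crossing pair $e\in S$, $g\in T$.
\end{prop}
\begin{proof}
Write $S\trianglelefteq T$ for the crossing condition.
Consider a diagonal $e=vw$ of $S$, with $v$ to the left of $w$.
Let $\alpha$ and $\beta$ be the apexes of the triangles above and below $e$, and let $S'$ be obtained by flipping $e$ to $f=\alpha\beta$.
Let $o$ be the point where $e$ meets $f$.
If $e<f$ then $\alpha$ is to the right of $o$ and $\beta$ is to the left. If $f<e$ it is the other way round.

\emph{Only if.}
Since $T\trianglelefteq T$, it suffices to show that $e<f$ and $S'\trianglelefteq T$ imply $S\trianglelefteq T$.
Suppose that $g\in T$ crosses $e$ and $g<e$.
Then $g<f$, so $g$ neither equals nor crosses $f$.
After a half-turn of the picture, which preserves slopes, we may assume that $g$ meets $e$ to the right of $o$.
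It continues into the triangle $ow\beta$, and has to leave it by crossing $\beta w$.
But $g<e<\beta w$, which contradicts $S'\trianglelefteq T$.

\emph{If.}
Let $S\trianglelefteq T$ with $S\neq T$, and choose $e$ of least slope in $S\setminus T$.
It suffices to show that $e<f$ and $S'\trianglelefteq T$, since we can then repeat the argument.

No $g\in T$ can enter the quadrilateral by crossing a side $h$ incident to $v$.
Indeed, such an $h$ lies in $S\setminus T$ and is crossed upwards.
So $w$ is above the line of $h$, and $h<e$, contrary to the choice of $e$.
Likewise no $g\in T$ can leave by crossing a side incident to $w$.

Some $g\in T$ crosses $e$, and it does so upwards.
It therefore enters at a point of $\beta w$ and leaves at a point of $v\alpha$.
If $f<e$, the first point would be to the right of $o$ and the second to the left, which is absurd. So $e<f$.
Finally, if some $g\in T$ crossed $f$ downwards, it would pass from the triangle $\alpha v\beta$ to the triangle $\alpha w\beta$.
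It would have to enter at $v$ and leave at $w$, whereas $e\notin T$.
\end{proof}

The \defn{lower chain} $a_0,\dots,a_{n_-}$ consists of $v_0$ and the vertices below the axis, numbered from the left.
The \defn{upper chain} $b_0,\dots,b_{n_+}$ consists of $v_{N+1}$ and the vertices above the axis, numbered from the \emph{right}.
Thus $n_-+n_+=N$.
A \defn{bridge} $(i,j)$ is a diagonal or side $a_ib_j$.
It is \defn{rising} if $a_i$ is to the left of $b_j$, and \defn{falling} otherwise.

The bridges of a triangulation $S$ form a sequence from the side $(0,n_+)$ to the side $(n_-,0)$.
Two consecutive bridges bound a triangle whose third side joins two vertices of one chain.
That side cuts off a triangulated polygon, which we read as a formula whose atoms are the edges of the chain.
So $S$ is the same thing as a context $\Gamma_S^-$ with $n_-$ atoms, a context $\Gamma_S^+$ with $n_+$ atoms, and a shuffle recording the order in which the strip meets their formulas.
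The brackets are the diagonals within a chain, and the breaks are the ends of the bridges.

\begin{lem}\label{lem:translate}
$S\le T$ if and only if the following hold.
\begin{enumerate}
\item The sequents $\tseq{\Gamma_S^-}{\Gamma_T^-}$ and $\tseq{\Gamma_S^+}{\Gamma_T^+}$ are valid.
\item The ends of each rising bridge of $S$ are breaks of $T$, and the ends of each falling bridge of $T$ are breaks of $S$.
\item If a bridge $e$ of $S$ crosses a bridge $g$ of $T$, then $e<g$.
\end{enumerate}
A falling bridge always has smaller slope than a rising one.
Two bridges $(i,j)$ and $(i',j')$ with $i<i'$ cross if and only if $j<j'$. If they cross and both are rising, then $(i,j)$ has the smaller slope.
\end{lem}
\begin{proof}
We sort the crossings in Proposition~\ref{prop:crossing} by kind.
The vertices below the line $a_ia_k$ are exactly the $a_j$ with $i<j<k$.
So a chord leaving such an $a_j$ and crossing $a_ia_k$ has the larger slope exactly when it goes to the right.
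This gives (1) and (2) for the lower chain, and a half-turn gives them for the upper chain.

Falling bridges have negative slope and rising ones do not.
If $(i,j)$ is rising, $i<i'$ and $j<j'$, then $a_{i'}$ is below its line and $b_{j'}$ is above.
So a rising $(i',j')$ crosses it upwards.
\end{proof}

In type $B$, the central symmetry exchanges $a_i$ and $b_i$.
A symmetric triangulation therefore has a single context $\Gamma=\Gamma^-=\Gamma^+$, and its set of bridges is invariant under $(i,j)\mapsto(j,i)$.
The first half of the strip runs from $(0,n)$ to a bridge $(h,h)$, and each step removes either the first or the last remaining formula of $\Gamma$.
Hence \emph{a symmetric triangulation is a context $\Gamma$ with $n$ atoms together with a word in $\{\ell,r\}^{|\Gamma|}$}, where $\ell$ and $r$ stand for removal on the left and on the right.

\subsection{Notes and related work}
\label{sec:notes}

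With a single conclusion, Theorem~\ref{thm:coherence} is Zeilberger's coherence theorem, and \eqref{eqn:RL} is his pair of equations \cite{Z}, up to a factor of $z$.
These are equivalent to Chapoton's equation \cite{Chapoton}.
Proposition~\ref{prop:explicit} is a form of the parametrization of Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP}, and $H$ is a close variant of their series counting contacts and initial rise.
Proposition~\ref{prop:crossing} is due to Edelman and Reiner \cite{ER} for the Tamari lattice.
In general it is an instance of the description of the order on support $\tau$-tilting modules \cite{AIR}.

Formula \eqref{eqn:chapoton} was given a bijective proof by Bernardi and Bonichon \cite{BB}.
Counting formulas followed for $m$-Tamari lattices \cite{BFP}, generalized Tamari intervals \cite{FPR} and greedy Tamari posets \cite{BMC}, and this line of work remains active \cite{BF,BLM}.
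All of these orders are modelled on the type $A$ Tamari lattice.
For Cambrian lattices, the closest work we know is that of Chenevi\`ere \cite{Cheneviere}, who studies the intervals that are chains.

\section{Counting intervals in type $B$ Tamari lattices}
\label{sec:typeB}

\subsection{The generating function}

In the polygon of $\TamB n$ the lower chain lies entirely to the left of the upper one, so every bridge is rising.
Let $X(y)=1/(1-L(y))$ and $w_m=[y^m]X(y)$.
By duality, $w_m$ counts lists of valid sequents $\tseq{A_i}{\Delta_i}$ with $\sum_i|\Delta_i|=m$, according to their number of atoms.

For words $\sigma,\tau\in\{\ell,r\}^m$, write $\sigma\preceq\tau$ if each prefix of $\tau$ contains at least as many letters $\ell$ as the prefix of $\sigma$ of the same length.

\begin{lem}\label{lem:runs}
The series $I(z)=\sum_nI_nz^n$ is the sum, over all pairs $\sigma\preceq\tau$, of the product of $w_{|\rho|}$ over the maximal runs $\rho$ of equal letters in $\sigma$.
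\end{lem}
\begin{proof}
Let $S$ be given by $\Gamma=A_1,\dots,A_k$ and a word $\sigma_0$, and let $T$ be given by $\Delta$ and a word $\tau$.
Conditions (1) and (2) of Lemma~\ref{lem:translate} say that $\Delta=\Delta_1,\dots,\Delta_k$, where each $\tseq{A_i}{\Delta_i}$ is valid.

Condition (3) forbids bridges $(i,j)$ of $S$ and $(i',j')$ of $T$ with $i>i'$ and $j>j'$.
These inequalities survive sorting each pair, so we need only look at the first halves of the strips.
Renumber the breaks of $\Delta$ as $0,\dots,m$.
Then the first half of $T$ is a lattice path from $(0,m)$ with steps $\ell=(1,0)$ and $r=(0,-1)$.
The first half of $S$ is a path with longer steps.
Subdivide it, replacing the letter of $\sigma_0$ that removes $A_i$ by $|\Delta_i|$ copies of itself, and call the result $\sigma$.
Each new point is coordinatewise at most an old one, so the condition is unchanged.

Suppose that a forbidden pair of points occurs at times $t$ on $\sigma$ and $t'$ on $\tau$.
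By monotonicity of the paths, $\sigma$ has used more letters $\ell$ than $\tau$ at time $\min(t,t')$.
Conversely, any time at which this happens gives a forbidden pair.
So (3) says that $\sigma\preceq\tau$.

Finally, given $\sigma$, choosing $(\Gamma,\Delta,\sigma_0)$ amounts to choosing for each maximal run $\rho$ a list of valid sequents $\tseq{A_i}{\Delta_i}$ with $\sum|\Delta_i|=|\rho|$.
\end{proof}

\noindent
Put
$$
b(s)=L(1+s)+L(1+s^{-1}),\qquad \Lambda(z)=-[s^0]\log(1-b(s)).
$$
The coefficient of each power of $z$ in $b(s)$ is a Laurent polynomial in $s$, so $\Lambda$ is a well-defined power series.

\begin{thm}\label{thm:exact}
$I(z)=(1-2L(2))^{-1/2}\,e^{\Lambda(z)/2}$.
\end{thm}
\begin{proof}
Read $\sigma$ and $\tau$ together, and let $s$ mark the \emph{gap}: the number of letters $\ell$ read in $\tau$ minus the number read in $\sigma$.
The gap must stay non-negative.
A non-empty run of $r$'s in $\sigma$ has weight $X(1+s)-1$ and never decreases the gap.
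A non-empty run of $\ell$'s has weight $X(1+s^{-1})-1$ and never increases it.

Factor $\sigma$ according to the pattern $\ell^*(r^+\ell^+)^*r^*$.
During the initial run $\tau$ is forced, giving $X(1)$.
During the final run $\tau$ is free, giving $X(2)$.
The middle part is a walk on the non-negative integers, starting at $0$, with step series
$$P(s)=(X(1+s)-1)(X(1+s^{-1})-1).$$
So $I=X(1)X(2)W(1)$, where $W(s)$ is the unique solution of $W=1+[s^{\ge0}](PW)$.

We solve this by Spitzer's factorization \cite{Spitzer,Gessel}.
Write $U=-\log(1-P)=U_{\ge0}+U_{<0}$, splitting by the exponent of $s$.
Then $(1-P)e^{U_{\ge0}}=e^{-U_{<0}}$ is $1$ plus negative powers of $s$, so $W=e^{U_{\ge0}}$.
Since $U(s)=U(s^{-1})$, we get
$$\log W(1)=\tfrac12\bigl(U(1)+[s^0]U\bigr).$$
Now $1-P=X(1+s)X(1+s^{-1})(1-b(s))$, and therefore
$$
U(1)=-2\log X(2)-\log(1-2L(2)),\qquad [s^0]U=-2\log X(1)+\Lambda .
$$
The factors $X(1)$ and $X(2)$ cancel, leaving the stated formula.
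\end{proof}

\begin{exa}
The equations \eqref{eqn:RL} give
$$L(x)=xz+(x+x^2)z^2+(3x+3x^2+2x^3)z^3+(13x+13x^2+10x^3+5x^4)z^4+\cdots$$
Hence $zI'/I=3z+27z^2+261z^3+2611z^4+\cdots$ and
$$I(z)=1+3z+18z^2+132z^3+1069z^4+\cdots$$
\end{exa}

\subsection{Asymptotics}

The series $\zeta$ and $\kappa=z/(1-\zeta)^2$ have positive coefficients and radius of convergence $27/256$, where $\zeta=1/4$.
Let $D=1-8\kappa$.
Its first positive zero is
$$
z_0=\frac{3+2\sqrt2}{64}=\frac1\mu<\frac{27}{256},
\qquad\text{where}\qquad \zeta=\zeta_0=\frac{2-\sqrt2}{4}.
$$
It has no other zero in $|z|\le z_0$, and $D\sim\frac{2+\sqrt2}{2}(1-z/z_0)$ near $z_0$.

At $x=2$ we have $1-2\gamma=\sqrt D$ and $(\gamma-\zeta)(1-\zeta-\gamma)=\kappa$.
Proposition~\ref{prop:explicit} then simplifies to $1-L(2)=1-2\zeta^2-(1-2\zeta)\gamma$, that is,
\begin{equation}\label{eqn:L2}
1-2L(2)=(1-2\zeta)\bigl(2\zeta+\sqrt D\bigr).
\end{equation}
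So $2L(2)$ converges at $z_0$, to the value $\theta=(3-\sqrt2)/2<1$.
In particular $\Lambda(z_0)$ is finite.

\begin{thm}\label{thm:asymptotic}
$\displaystyle I_n\sim\frac{3+2\sqrt2}{2^{5/4}\sqrt\pi}\;e^{\Lambda(z_0)/2}\;\mu^nn^{-3/2}$.
\end{thm}
\begin{proof}
Let $f=(1-2L(2))^{-1/2}$.
By \eqref{eqn:L2} and $\theta<1$, the only singularity of $L(2)$ or $f$ in $|z|\le z_0$ is a square root at $z_0$, where
$$f=\sqrt{2+2\sqrt2}\,\Bigl(1-\frac{\sqrt D}{4\zeta_0}+O(D)\Bigr).$$
Singularity analysis \cite[Ch.~VI]{FS} gives
$$[z^n]L(2)=O(\mu^nn^{-3/2}),\qquad [z^n]f\sim\frac{3+2\sqrt2}{2^{5/4}\sqrt\pi}\,\mu^nn^{-3/2}.$$
It now suffices to show that $[z^n]e^{\Lambda/2}=o(\mu^nn^{-3/2})$.
The theorem then follows by splitting the convolution of $f$ and $e^{\Lambda/2}$ at $n/2$.

Let $M_n=z_0^n\max_j[z^ns^j]b$.
Since $\binom mj\le2^m/\sqrt m$, for every fixed $m_0$ we have
$$M_n\le2^{m_0+1}z_0^n[z^n]L(1)+2m_0^{-1/2}z_0^n[z^n]L(2).$$
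The first term is exponentially small, because $L(1)=\zeta(1-3\zeta+\zeta^2)/(1-2\zeta)$ converges beyond $z_0$.
As $m_0$ is arbitrary, $M_n=o(n^{-3/2})$.

In any term contributing to $[z^ns^0]b^k$, one of the $k$ factors has degree at least $n/k$ in $z$.
Both exponents of that factor are determined by the other factors.
Hence
$$z_0^n[z^ns^0]b^k\le k\theta^{k-1}\sup_{n'\ge n/k}M_{n'}.$$
Dividing by $k$ and summing,
$$n^{3/2}z_0^n[z^n]\Lambda\le\sum_{k\ge1}\theta^{k-1}k^{3/2}\sup_{n'\ge n/k}(n')^{3/2}M_{n'},$$
which tends to $0$ by dominated convergence.
The same argument applied to $\sum_k(\Lambda/2)^k/k!$, with $\Lambda(z_0)/2$ in place of $\theta$, gives the required estimate.
\end{proof}

\subsection{There is no linear recurrence}

The obstruction is a logarithm in $\Lambda$, too weak to affect Theorem~\ref{thm:asymptotic}.

\begin{lem}\label{lem:log}
For real $z<z_0$ close to $z_0$, we have $\Lambda(z)=A(z)+B(z)\log(z_0-z)$, where $A$ and $B$ are holomorphic at $z_0$ and $B$ has a zero of order exactly two there.
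\end{lem}
\begin{proof}
Call a function \emph{regular} if it extends holomorphically to a neighbourhood of $z_0$.
With $s=e^{i\phi}$ and $K=1-b(s)$, we have $|K-1|\le\theta$ and
$$\Lambda=-\frac1{2\pi}\int_{-\pi}^{\pi}\log K\,d\phi.$$
By Proposition~\ref{prop:explicit}, $K=F(\delta)+F(\delta')-1$, where
$$
F(\delta)=\frac{(1-\zeta)(1+\delta)^2}{2(1-2\zeta+\delta)},\qquad
\delta=\sqrt{1-4\kappa(1+s)},\qquad
\delta'=\sqrt{1-4\kappa(1+s^{-1})}.
$$
The square roots have non-negative real part, and for $z\le z_0$ they vanish only at $(z,s)=(z_0,1)$.
So for any small $\phi_0>0$, the contribution of $|\phi|\ge\phi_0$ is regular.

Near $(z_0,1)$, the function $-\log K$ is holomorphic in $(z,\delta,\delta')$.
Separating even and odd powers gives
$$-\log K=G_0+\delta G_1+\delta'G_2+\delta\delta'G_3,$$
with each $G_i$ holomorphic in $(z,s)$.
Here $G_3(z_0,1)=(F'(0)/K)^2$.
This is non-zero, because $F'(0)=(1-\zeta)(1-4\zeta)/(2(1-2\zeta)^2)$.

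The contribution of $G_0$ is regular.
For $z<z_0$, the function $\delta$ is holomorphic on $|s|\le1$.
So in the integral of $\delta G_1$ we may replace the arc $|\phi|\le\phi_0$ by its chord, which avoids $s=1$.
This contribution is therefore regular, and by the symmetry $s\mapsto s^{-1}$ so is that of $\delta'G_2$.

For the last term, put $t=4\sqrt{\kappa(1-4\kappa)}\,\sin(\phi/2)$, so that $\delta\delta'=\sqrt{D^2+t^2}$.
The contribution becomes
$$\int_{-t_0}^{t_0}\sqrt{D^2+t^2}\;h(z,t)\,dt,$$
where $t_0>0$ is small and regular, $h$ is holomorphic, and $h(z_0,0)\ne0$.
Substitute $t=\xi-\eta$ with $\xi\eta=D^2/4$ and $\xi,\eta>0$.
Then $\sqrt{D^2+t^2}=\xi+\eta$, and we obtain
$$
\int_{\xi_-}^{\xi_+}(\xi+\eta)^2h(z,\xi-\eta)\,\frac{d\xi}{\xi},
\qquad \xi_\pm=\tfrac12\Bigl(\sqrt{D^2+t_0^2}\pm t_0\Bigr).
$$
Both $\xi_\pm$ are regular.

Expand $(\xi+\eta)^2h=\sum c_{ij}(z)\xi^i\eta^j$.
For small $\phi_0$ this converges absolutely and uniformly on the range concerned.
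A term with $i\ne j$ integrates to $c_{ij}(\xi_+^i\xi_-^j-\xi_-^i\xi_+^j)/(i-j)$, and the sum of these is regular.
The terms with $i=j$ give
$$\log(\xi_+/\xi_-)\sum_ic_{ii}(D^2/4)^i,
\qquad\text{where}\quad \log(\xi_+/\xi_-)=2\log(2\xi_+)-2\log D.$$
Since $c_{00}=0$ and $c_{11}=2h(z,0)$, the coefficient of $\log D$ is $-h(z,0)D^2+O(D^4)$.
As $D$ has a simple zero at $z_0$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:nonD}
The sequence $I_n$ satisfies no non-trivial linear recurrence with polynomial coefficients.
\end{thm}
\begin{proof}
Otherwise $I(z)$ would satisfy a linear differential equation with polynomial coefficients.
So would its product with the algebraic series $\sqrt{1-2L(2)}$ \cite{Stanley}, which is $E=e^{\Lambda/2}$.
By Lemma~\ref{lem:log}, continuing $E$ analytically $k$ times around $z_0$ gives $Ee^{k\pi iB}$.
All these functions solve the same differential equation.
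But they are linearly independent, since $e^{\pi iB}$ is not constant, and the space of solutions has finite dimension.
\end{proof}

\section{The largest number of intervals in a Cambrian lattice}
\label{sec:extremal}

We now allow any signature.
Since a shuffle of $k$ formulas can be chosen in at most $2^k$ ways, the relevant numbers are $J_n=[z^n]H(2,2)$.

\begin{lem}\label{lem:J}
$J_n\sim c\,\nu^n$ for some $c>0$, where $\nu=16(3+2\sqrt3)/9$.
\end{lem}
\begin{proof}
By \eqref{eqn:H}, $H(2,2)=(1-2L(2))/(1-4R(2))$.
Let $z_1<z_0$ be the point where $\zeta=1-\sqrt3/2$, so that $z_1=\zeta(1-\zeta)^3=1/\nu$.
There $\gamma=(\sqrt3-1)/2$ for $x=2$, and Proposition~\ref{prop:explicit} gives $R(2)=1/4$.
The series $R(2)$ and $L(2)$ have positive coefficients and converge beyond $z_1$, and $1-2L(2)\ge1-\theta$ at $z_1$.
So the only singularity in $|z|\le z_1$ is a simple pole at $z_1$.
\end{proof}

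\noindent
The \defn{discrepancy} of a signature is $d=\max_k|\eps_1+\dots+\eps_k|$.

\begin{thm}\label{thm:extremal}
There is a constant $C$ such that
$$\Int\Camb(\eps)\le C\nu^N\qquad\text{and}\qquad\Int\Camb^B(\eps)\le C\nu^n$$
for all signatures.
Along any sequence of signatures with $N\to\infty$ and $d=o(N)$, we have
$$(\Int\Camb(\eps))^{1/N}\to\nu\qquad\text{and}\qquad(\Int\Camb^B(\eps))^{1/n}\to\nu.$$
\end{thm}
\begin{proof}
Keeping only condition (1) of Lemma~\ref{lem:translate} gives $\Int\Camb(\eps)\le J_{n_-}J_{n_+}$ and $\Int\Camb^B(\eps)\le J_n$.
With Lemma~\ref{lem:J}, this proves the upper bounds.

For the lower bounds, suppose that all bridges of $S$ are falling and all bridges of $T$ are rising, apart from the two sides of the polygon, which cross nothing.
Then conditions (2) and (3) hold automatically.
Define the \emph{lead} of the bridge $(i,j)$ to be $i-(n_+-j)$, the number of lower atoms to its left minus the number of upper atoms to its left.
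By the definition of $d$, a bridge with lead $>d$ is falling, and one with lead $<-d$ is rising.

Fix $m\ge1$.
By the pigeonhole principle, there are $k,l\le m$ such that the number $V$ of valid sequents with $m$ atoms, $|\Gamma|=k$ and $|\Delta|=l$ satisfies $2^{k+l}V\ge J_m/m^2$.
Then
$$Q:=V^2\binom{2k}{k}\binom{2l}{l}\ge\Bigl(\frac{J_m}{m^2(2m+1)}\Bigr)^2.$$
Let $h$ be least with $(h-3)m>d$.
A \emph{block} is a stretch of $m$ atoms carrying one of these $V$ sequents, with its left side used in $S$ and its right side in $T$.
A \emph{pad} is a stretch carrying one fixed formula, the same in $S$ and $T$.
Any concatenation of blocks and pads is valid, by $mix$.

\emph{Type $A$.}
Divide each chain, from left to right, into a pad of $2d+1$ atoms, $t$ blocks, and a pad of more than $2d$ atoms.
We can take $t=N/(2m)-o(N)$.
Let the strip of $S$ meet, in this order:
\begin{enumerate}
\item the first lower pad, the first $h$ lower blocks, and the first upper pad;
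\item for $u=1,\dots,t-h$, the lower block $u+h$ and the upper block $u$, shuffled in any of the $\binom{2k}{k}$ ways;
\item the last lower pad, the remaining upper blocks, and the last upper pad.
\end{enumerate}
Every bridge other than the two sides has lead $>d$.
In the last stage this uses $|n_--n_+|\le d$.
Construct $T$ in the same way with the two chains exchanged, so that its leads are $<-d$.
This gives at least $Q^{t-h}$ intervals.

\emph{Type $B$.}
Divide the single context into a pad of $d+1$ atoms, $t$ blocks, and a pad of between $d+1$ and $d+2m$ atoms, with $t-h$ even.
Then $t=n/m-o(n)$.
In the first half of a strip, the lead is the number of atoms removed on the left minus the number removed on the right.
Let $S$ remove the left pad, then $h$ blocks from the left, then the right pad.
After that, let it remove the two outermost blocks at a time, shuffled in any way.
All its leads after the first step exceed $d$, and the second half of the strip is falling by symmetry.
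Construct $T$ with left and right exchanged.
This gives at least $Q^{(t-h)/2}$ intervals.

Since $h=o(N)$, in both types the lower limit in question is at least $Q^{1/(2m)}$.
Letting $m\to\infty$ and applying Lemma~\ref{lem:J} completes the proof.
\end{proof}

The alternating signatures have $d=1$.
A uniformly random signature, of either type, has $d\le N^{2/3}$ with probability tending to one.
This establishes the second claim of the introduction.

At the other extreme, put a single formula on each chain and use the same bridges for $S$ and $T$.
Lemma~\ref{lem:translate} and \eqref{eqn:chapoton} then give $\Int\Camb(\eps)\ge c\,(256/27)^NN^{-5}$ for every signature, with $c>0$.
So in type $A$ the growth rates range from $256/27$, for the Tamari lattice, to $\nu$, for a typical Cambrian lattice.
We have not determined the polynomial corrections for bipartite signatures, and type $D$ remains to be treated.

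\end{document}
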